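\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\tel}{tel}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\kr}{Ker}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\M}{\bb M_\bullet}
\newcommand{\NS}{\cc N_{\cc S}}
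\newcommand{\uhom}{\underline{\Hom}}
\newcommand{\Si}{\Sigma^\infty}

\begin{document}

\title{Systems of groups and motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha proved that general linear, special linear, symplectic and, in
characteristic different from $2$, orthogonal and special orthogonal motivic
spectra model stable motivic homotopy theory over a field. We characterize the
systems of groups $\{G_n\}$ for which such a comparison theorem is true. Over
any Noetherian base of finite dimension, it is true if and only if the loop
space of an explicit nerve built from the quotients $G_n/G_{n-m}$ is stably
contractible. This condition does not depend on the action of the groups on
motivic spheres. It holds for $\{SL_n\}$, for alternating groups and for braid
groups, and it fails for maximal tori and Borel subgroups. For symmetric
monoidal categories of diagrams we prove the comparison theorem over every
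quasi-compact quasi-separated scheme.
\end{abstract}

\maketitle

\section{Introduction}

Mandell, May, Schwede and Shipley~\cite{MMSS} showed that ordinary, symmetric
and orthogonal spectra have the same stable homotopy theory. In motivic homotopy
theory, ordinary and symmetric spectra were compared by Jardine~\cite{Jar} and
Hovey~\cite{H}. Settling a conjecture of {\O}stv{\ae}r,
Garkusha~\cite[6.1]{Gar} extended the comparison to spectra with actions of the
groups $GL_n$, $SL_{2n}$, $Sp_{2n}$, $O_{2n}$ or $SO_{2n}$. In his theorem the
base is a field, of characteristic different from $2$ in the last two cases. The
proof uses Morel's connectivity theorem and the connectivity of Stiefel
varieties.

This leaves the question of which bases and which groups admit a comparison
theorem. Connectivity of Stiefel varieties cannot be the whole answer, as
symmetric groups show. We give a necessary and sufficient condition.

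Let $S$ be the base scheme and $K=T^d$ with $d\geq1$. A {\it system of groups\/}
$\cc G$ is a sequence of Nisnevich sheaves of groups $G_0=1,G_1,G_2,\ldots$ with
associative and unital block sums $\oplus:G_m\times G_n\to G_{m+n}$ such that
$g\mapsto 1_m\oplus g$ is injective. We do not assume that the $G_n$ are
representable or connected, or that they contain any permutations. Compatible
actions of the $G_n$ on the spheres $K^n$ give a category $Sp_K^{\cc G}(S)$ of
$\cc G$-spectra. Consider the category with objects $1,2,3,\ldots$ whose sheaf
of morphisms from $m$ to $n\geq m$ is $G_n/(1_m\oplus G_{n-m})$. Let $W$ be its
nerve, and let $\Omega_sW$ be the simplicial loop space of $W$, taken before
$\bb A^1$-localization. Call a pointed motivic space {\it stably contractible\/}
if its suspension spectrum is zero in $SH(S)$.

\begin{thmm}[Comparison]
Let $S$ be a quasi-compact quasi-separated scheme.
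\begin{itemize}
\item[$(1)$] Let $\cc C$ be any symmetric monoidal category enriched over
pointed motivic spaces, with monoid of objects $\bb Z_{\geq0}$, and let
$\cc S=(S^0,K,K^2,\ldots)$ be a commutative sphere spectrum on $\cc C$. Then
$Sp_K(S)\rightleftarrows Sp_K^{\cc C}(S)$ is a Quillen equivalence.
\item[$(2)$] Suppose $S$ is Noetherian of finite dimension, and let $\cc G$ be
any system of groups acting on $K$. Then
$Sp_K(S)\rightleftarrows Sp_K^{\cc G}(S)$ is a Quillen equivalence if and only
if $\Omega_sW$ is stably contractible.
\end{itemize}
\end{thmm}

Part (1) is Theorem~\ref{symm}. It shows that all the equivalences
of~\cite[6.1]{Gar} hold over any such base, with no restriction on
characteristics. Part (2), which is Theorem~\ref{main}, is the main result. We
also show in Theorem~\ref{detect} that stable equivalences of $\cc G$-spectra
are detected on the underlying ordinary spectra exactly when
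$\colim_nG_n/G_{n-1}$ is stably contractible.

Applications are given in Section~\ref{appl}. The comparison holds for
$T$-spectra with actions of all the groups $SL_n$. This case is set aside
in~\cite[3.4]{Gar} because it is not symmetric monoidal. The comparison also
holds for alternating and braid groups. It fails, over every non-empty
Noetherian base of finite dimension, for the diagonal tori and the Borel
subgroups of $GL_n$ and for the subgroups $(SL_2)^n\subset Sp_{2n}$.

The proof of (1) is formal. It adapts Hovey's use of
bispectra~\cite[Sections~5 and~10]{H} and the description of symmetric spectra
as a formal inversion by Robalo~\cite{Rob} and
Annala--Iwasa~\cite[Section~1.3]{AI}. Spectra with actions of a graded monoid of
discrete groups were considered by Ayoub~\cite[Section~4.3]{Ay}. In the proof of
(2) we use Quillen's bracket category (see~\cite{RWW}) and an analogue of
Shipley's detection functor~\cite{Sh}. We also use Schwede's idea~\cite{Sch} of
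recognizing semistability by the triviality of an action on homotopy groups; for
motivic symmetric spectra see~\cite{HH}. Morel's theorem is replaced by the
non-degeneracy of the homotopy $t$-structure, due to Schmidt and
Strunk~\cite{SS}. This is why (2) needs the finiteness hypothesis on $S$, which
is also the standing hypothesis of~\cite{Gar}.

In what follows $S$ is quasi-compact and quasi-separated, $Sm/S$ consists of the
smooth separated $S$-schemes of finite presentation, and $\M$ is the category of
pointed simplicial Nisnevich sheaves on $Sm/S$. We give $\M$ the injective
motivic model structure. If $S$ is Noetherian of finite dimension, one may
equally use the flasque one~\cite{Is}, as in~\cite{Gar}. We need the following
standard facts (see~\cite{MV}, \cite[3.18]{Jar}, \cite[10.3]{H}
and~\cite[Appendix~C]{Hoy}).
\begin{itemize}
\item[(M1)] $\M$ is a left proper, combinatorial, simplicial, monoidal model
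category. Its cofibrations are monomorphisms, and $S^0$ and $T$ are cofibrant.
\item[(M2)] Smash products preserve motivic equivalences. Wedges, pushouts along
monomorphisms, filtered colimits and realizations of simplicial objects are
homotopy colimits.
\item[(M3)] The category $Sp_K(S)$ of ordinary $K$-spectra is a model for
$SH(S)$, and $-\wedge K$ is a Quillen self-equivalence of it.
\end{itemize}
We regard $SH(S)$ as a stable $\infty$-category and write $K^n=K^{\wedge n}$ and
$\Omega_K=\uhom(K,-)$. Formulas involving elements refer to local sections.

\section{Diagram motivic spectra and their model structures}\label{models}

Let $\NS$ be the $\M$-category with objects $0,1,2,\ldots$ such that
$\NS(m,n)=K^{n-m}$ for $m\leq n$ and $\NS(m,n)=*$ otherwise. Then $Sp_K(S)$ is
the category $[\NS,\M]$ of enriched functors.

\begin{dfn}
A {\it $K$-category\/} is an $\M$-category $\cc J$ with objects $0,1,2,\ldots$,
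together with an enriched functor $\NS\to\cc J$ which is the identity on objects
and induces isomorphisms $K^n\cong\cc J(0,n)$. We put $Sp^{\cc J}=[\cc J,\M]$.
Left Kan extension and restriction give an adjunction
   $$L:Sp_K(S)\rightleftarrows Sp^{\cc J}:U.$$
\end{dfn}

By (M1) and (M2), $Sp^{\cc J}$ has a left proper combinatorial model structure
with pointwise equivalences and fibrations (cf.~\cite[Section~4]{DRO}). Put
$F_nC=\cc J(n,-)\wedge C$. As in~\cite[5.4]{Gar}, the {\it stable model
structure\/} is its left Bousfield localization at the maps
   $$\lambda_n:F_{n+1}(C\wedge K)\to F_nC,\qquad n\geq0,$$
where $C$ runs over (cofibrant models of) the domains and codomains of the
generating cofibrations of $\M$. The fibrant objects are the pointwise fibrant
$X$ for which all maps $X_n\to\Omega_KX_{n+1}$ are motivic equivalences. We call
them {\it $\Omega$-spectra}. A map of $\Omega$-spectra is a stable equivalence
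if and only if it is a pointwise equivalence.

If $A\in\M$ is cofibrant, then $\uhom(A,-)$ preserves $\Omega$-spectra. Together
with (M2), this shows that $-\wedge A$ preserves stable equivalences for every
$A\in\M$. Since $L$ takes $\lambda_n$ to $\lambda_n$, the pair $(L,U)$ is a
Quillen pair for the stable structures. We say that {\it comparison holds\/} for
$\cc J$ if it is a Quillen equivalence. Recall that a Quillen pair is a Quillen
equivalence if and only if its derived unit is an isomorphism and its right
adjoint reflects weak equivalences between fibrant objects~\cite[1.3.16]{Hov}.

A {\it bispectrum\/} is an object $B=(B_{j,n})$ of
   $$\cc B^{\cc J}=[\NS\otimes\cc J,\M]=[\NS,Sp^{\cc J}]=[\cc J,Sp_K(S)].$$
It has {\it rows\/} $B_{j,\bullet}\in Sp^{\cc J}$ and {\it columns\/}
$B_{\bullet,n}\in Sp_K(S)$. Monomorphic stable equivalences are preserved by
smashing with spaces, pushouts and transfinite compositions. Hence the last two
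descriptions give two projective model structures on $\cc B^{\cc J}$, whose weak
equivalences are the rowwise and the columnwise stable equivalences
respectively. Both are left Bousfield localizations of the pointwise structure.
Performing both localizations gives the {\it bistable\/} model structure. Its
fibrant objects are the bispectra whose rows and columns are all
$\Omega$-spectra. Rowwise and columnwise stable equivalences are bistable
equivalences.

We write $\cc B^{\cc N}$ for $\cc B^{\cc J}$ when $\cc J=\NS$. The zeroth row,
the zeroth column and restriction are right Quillen functors
   $$\row:\cc B^{\cc J}\to Sp^{\cc J},\qquad\col:\cc B^{\cc J}\to Sp_K(S),\qquad
     U:\cc B^{\cc J}\to\cc B^{\cc N}.$$
The left adjoint of $\row$ takes $X$ to the bispectrum $\Si X$ with columns
$\Si X_n$. It preserves pointwise equivalences and commutes with $U$.

\begin{lem}\label{rowcol}
The functor $\col$ is a right Quillen equivalence. The same is true of $\row$ if
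$-\wedge K$ is a Quillen self-equivalence of $Sp^{\cc J}$.
\end{lem}

\begin{proof}
In both cases the functor is evaluation at $0$ on a category $[\cc I,\cc V]$,
where $\cc I$ is a $K$-category and $-\wedge K$ is a Quillen self-equivalence of
$\cc V$ preserving all weak equivalences. An object $B$ is bistably fibrant if
and only if each $B(n)$ is fibrant in $\cc V$ and each
$B(n)\to\Omega_KB(n+1)$ is a weak equivalence in $\cc V$.

The left adjoint takes $E$ to the functor
$n\mapsto E\wedge\cc I(0,n)=E\wedge K^n$. Let $B$ be a fibrant replacement of
this functor in the projective structure on $[\cc I,\cc V]$. The maps
$B(n)\wedge K\to B(n+1)$ are weak equivalences, and therefore so are their
adjoints. Thus $B$ is bistably fibrant, and the derived unit $E\to B(0)$ is a
weak equivalence.

Let $f$ be a map of bistably fibrant objects such that $f(0)$ is a weak
equivalence. Then each $\Omega_K^nf(n)$ is a weak equivalence, and hence so is
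each $f(n)$.
\end{proof}

Since $\col\circ U=\col$, the functor $U:\cc B^{\cc J}\to\cc B^{\cc N}$ is
always a right Quillen equivalence. So is $\row:\cc B^{\cc N}\to Sp_K(S)$, by
(M3). Consequently,
   \begin{equation}\label{urow}
    U\circ\row=\row\circ U:\cc B^{\cc J}\to Sp_K(S)
    \quad\text{is a right Quillen equivalence.}
   \end{equation}

\begin{prop}\label{formal}
For a $K$-category $\cc J$ the following are equivalent:
\begin{itemize}
\item[$(1)$] comparison holds for $\cc J$;
\item[$(2)$] $-\wedge K$ is a Quillen self-equivalence of $Sp^{\cc J}$;
\item[$(3)$] $\Si:Sp^{\cc J}\rightleftarrows\cc B^{\cc J}:\row$ is a Quillen
equivalence.
\end{itemize}
\end{prop}

\begin{proof}
As $L$ commutes with $-\wedge K$, (1) implies (2) by (M3). Lemma~\ref{rowcol}
shows that (2) implies (3), and \eqref{urow} shows that (3) implies (1).
\end{proof}

\section{The comparison theorem for symmetric monoidal diagrams}

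Let $(\cc C,\diamond)$ be a symmetric monoidal $\M$-category with monoid of
objects $\bb Z_{\geq0}$. By a {\it commutative sphere spectrum\/} on $\cc C$ we
mean a commutative ring object $\cc S$ of $[\cc C,\M]$ with $\cc S(n)=K^n$,
whose products are the canonical isomorphisms $K^m\wedge K^n\cong K^{m+n}$.
Write $Sp_K^{\cc C}(S)$ for the category of $\cc S$-modules.

By~\cite[2.2]{MMSS} and~\cite[2.5]{Gar} one has
$Sp_K^{\cc C}(S)=[\cc C_{\cc S},\M]$, where $\cc C_{\cc S}$ is a symmetric
monoidal $\M$-category with the same objects as $\cc C$ and with
$\cc C_{\cc S}(m,-)=\cc C(m,-)\wedge\cc S$. In particular
$\cc C_{\cc S}(0,n)=K^n$. The structure maps of a module are induced by
   $$K^r=\cc C_{\cc S}(0,r)\to\cc C_{\cc S}(n,n+r),\qquad x\mapsto\id_n\diamond x.$$
These maps make $\cc C_{\cc S}$ a $K$-category.

\begin{thm}\label{symm}
For every such pair $(\cc C,\cc S)$, over any quasi-compact quasi-separated
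scheme $S$, the adjunction $Sp_K(S)\rightleftarrows Sp_K^{\cc C}(S)$ is a
Quillen equivalence.
\end{thm}

\begin{proof}
For $X\in Sp_K^{\cc C}(S)$ put $sh(X)=X(-\diamond1)$. The $n$th structure map of
$sh(X)$ is induced by $x\mapsto\id_n\diamond x\diamond\id_1$. By naturality of
the symmetry $\tau$, it differs from the $(n+1)$st structure map of $X$ by the
automorphism $\id_n\diamond\tau_{1,1}$ of $n+2$. Hence $sh$ preserves
$\Omega$-spectra, as does $\Omega_K$. Both functors preserve pointwise
equivalences between $\Omega$-spectra.

Since $\diamond$ is a bifunctor on $\cc C_{\cc S}$, the adjoint structure maps
of $X$ form a natural map
   $$X\to\Omega_Ksh(X)=sh(\Omega_KX)$$
in $Sp_K^{\cc C}(S)$. It is a pointwise equivalence if $X$ is an
$\Omega$-spectrum. So the right derived functor of $\Omega_K$ is an equivalence,
with inverse induced by $sh$. Now apply Proposition~\ref{formal}.
\end{proof}

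The theorem applies to all sheaves of subgroups $G_n\subset GL_{dn}$ which are
closed under block sum and contain the permutations of the $n$ blocks. The
category $\cc C$ and the ring $\cc S$ are then defined as
in~\cite[Section~3]{Gar}. Examples are the groups of monomial matrices and the
orthogonal groups of $x_1^2+\cdots+x_n^2$, both acting on $T^n$.

Over a general base, $O_{2n}$ denotes the orthogonal group of
$x_1x_2+\cdots+x_{2n-1}x_{2n}$, and $SO_{2n}$ is the kernel of the Dickson
invariant. The {\it hyperbolic embedding\/} $GL_n\to GL_{2n}$ lets a matrix act
on the odd coordinates and its inverse transpose on the even ones. Its image
lies in $SL_{2n}$, $Sp_{2n}$ and $SO_{2n}$ and contains the block permutations.
By the two-out-of-three property we obtain the following statement.

\begin{cor}\label{classical}
Over any quasi-compact quasi-separated scheme $S$ the following adjunctions are
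Quillen equivalences:
\begin{itemize}
\item[$(1)$] $Sp_T(S)\rightleftarrows Sp_T^{\mathrm{GL}}(S)$;
\item[$(2)$] $Sp_{T^2}(S)\rightleftarrows Sp_{T^2}^{\mathrm{SL}}(S)$;
\item[$(3)$] $Sp_{T^2}(S)\rightleftarrows Sp_{T^2}^{\mathrm{Sp}}(S)$;
\item[$(4)$] $Sp_{T^2}(S)\rightleftarrows Sp_{T^2}^{\mathrm{SO}}(S)
\rightleftarrows Sp_{T^2}^{\mathrm{O}}(S)$.
\end{itemize}
The same holds with symmetric spectra in place of ordinary ones.
\end{cor}

\section{Motivic spectra associated with systems of groups}

We now drop the symmetric monoidal structure.

\begin{dfn}
A {\it system of groups\/} $\cc G$ consists of Nisnevich sheaves of groups
$G_n$, $n\geq0$, with $G_0=1$, and associative unital homomorphisms
$\oplus:G_m\times G_n\to G_{m+n}$. We write $1_m$ for the unit of $G_m$ and
require the maps $g\mapsto1_m\oplus g$ to be injective. We use them to regard
$G_{n-m}$ as a subgroup of $G_n$. An {\it action of $\cc G$ on $K$\/} consists
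of pointed actions of the $G_n$ on the $K^n$ such that $g\oplus g'$ acts as
$g\wedge g'$.

A {\it $\cc G$-spectrum\/} is a $K$-spectrum $X$ with pointed actions of $G_n$
on $X_n$ for which the iterated structure maps
$\sigma:X_m\wedge K^n\to X_{m+n}$ are $(G_m\times G_n)$-equivariant. These form
a category $Sp_K^{\cc G}(S)$.
\end{dfn}

We have $Sp_K^{\cc G}(S)=Sp^{\cc J}$ for the $K$-category with
   $$\cc J(m,n)=(G_n)_+\wedge_{G_{n-m}}K^{n-m},\qquad
     [g,y]\circ[f,x]=[g(f\oplus1),x\wedge y].$$
Thus Section~\ref{models} applies, and we write $\cc B^{\cc G}$ for the
corresponding bispectra. For the classical groups we recover the model
categories of~\cite{Gar}.

\begin{dfn}
The {\it bracket category\/} $\cc Q$ of $\cc G$ has objects $0,1,2,\ldots$ and
sheaves of morphisms
   $$\cc Q(m,n)=G_n/G_{n-m}\quad(m\leq n),\qquad[g]\circ[f]=[g(f\oplus1)],$$
with $\cc Q(m,n)=\emptyset$ for $m>n$. We call $[1_n]:m\to n$ the {\it standard
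morphism}. Let $\cc Q_{\geq1}$ be the full subcategory of positive integers, and
let $W$ be its nerve:
   $$W_p=\coprod_{1\leq n_0\leq\cdots\leq n_p}
     \cc Q(n_{p-1},n_p)\times\cdots\times\cc Q(n_0,n_1).$$
It is a connected simplicial sheaf, pointed at the object $1$. We denote by
$\Omega_sW$ its Nisnevich local loop group, so that $W\simeq B\Omega_sW$.

Put $G_\infty=\colim_nG_n$, the colimit being taken along $g\mapsto g\oplus1_1$.
Let
   $$V=\colim_n\cc Q(1,n)=G_\infty/(1_1\oplus G_\infty),$$
and let $\Pi$ be the quotient of $G_\infty$ by the normal subsheaf generated by
$1_1\oplus G_\infty$.
\end{dfn}

The object $0$ is initial in $\cc Q$. Locally every morphism is a standard
morphism followed by an automorphism. None of $\cc Q,W,V,\Pi$ depends on the
action of $\cc G$ on $K$.

By a {\it diagram\/} we mean an enriched functor $D:\cc Q\to Sp_K(S)$. Diagrams
have a projective model structure with objectwise stable equivalences. Let
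$\cc E$ be its underlying $\infty$-category, which is stable and presentable.
The evaluation functors $\cc E\to SH(S)$ are jointly conservative and preserve
limits and colimits. Their left adjoints are $E\mapsto\cc Q(m,-)_+\wedge E$, and
these {\it free\/} diagrams generate $\cc E$ under colimits. For $m=0$ we get
the constant diagram functor $c$, which is therefore fully faithful.

The left adjoint $h:\cc E\to SH(S)$ of $c$ is the homotopy colimit. It is
computed by the bar construction $B(*,\cc Q,D)$. In particular, if $A$ is an
enriched functor from $\cc Q$ to sheaves of sets, then $h(A_+\wedge E)$ is the
smash product of $E$ with the nerve of the category of elements of $A$, with a
base point added.

Let $\tel D$ be the homotopy colimit of $D(0)\to D(1)\to\cdots$ along the
standard morphisms. The group $G_k$ acts on $D(n)$ for $n\geq k$ through
$g\mapsto g\oplus1_{n-k}$, and hence it acts on $\tel D$, naturally in $D$. The
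unit $D\to chD$ induces
   $$\nu_D:\tel D\to hD.$$

\begin{dfn}
A diagram $D$ is {\it semistable\/} if $\nu_D$ is an equivalence.
\end{dfn}

Diagrams and bispectra are related in the same way as $\cc I$-spaces and
symmetric spectra (cf.~\cite{SaSc}). Given $D$, let $\Theta D$ be the bispectrum
with columns $D(n)\wedge K^n$, on which $[g,x]\in\cc J(m,n)$ acts by
   $$a\wedge y\mapsto[g]a\wedge g(y\wedge x).$$
The right adjoint of $\Theta$ takes $B$ to the diagram
$n\mapsto\Omega_K^nB_{\bullet,n}$, on which $[g]\in\cc Q(m,n)$ acts by
$\varphi\mapsto g\circ\sigma\circ(\varphi\wedge K^{n-m})\circ g^{-1}$. In degree
$n$ this is the adjunction $(-\wedge K^n,\Omega_K^n)$. By (M3) it is a Quillen
equivalence for the columnwise model structure.

We use it to identify bispectra, up to columnwise stable equivalence, with
objects of $\cc E$. For a $\cc G$-spectrum $X$, let $D_X\in\cc E$ correspond to
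$\Si X$. Thus $D_X(n)\simeq K^{-n}\wedge\Si X_n$.

\begin{lem}\label{dict}
Under this identification, a bistable fibrant replacement corresponds to the
unit $D\to chD$. A map $f$ in $\cc B^{\cc G}$ is a bistable equivalence if and
only if $h(f)$ is an equivalence. The map $Uf$ is a bistable equivalence if and
only if $\tel(f)$ is an equivalence.
\end{lem}

\begin{proof}
The functor $\Theta c$ is the left adjoint of $\col$. By Lemma~\ref{rowcol} and
its proof, the bistably fibrant objects are, up to columnwise equivalence,
exactly the bispectra $\Theta cE$. So the bistable localization is $ch$, which
gives the first two assertions. For the system of trivial groups, $\cc Q$ is the
ordered set $\bb Z_{\geq0}$ and $h=\tel$. Since $\Theta$ commutes with
restriction to this system, the last assertion follows.
\end{proof}

\begin{prop}\label{reduction}
Comparison holds for $\cc G$ if and only if $D_X$ is semistable for every
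$\Omega$-spectrum $X\in Sp_K^{\cc G}(S)$.
\end{prop}

\begin{proof}
By \eqref{urow}, $\row$ reflects weak equivalences between fibrant objects. So,
by Proposition~\ref{formal}, comparison holds if and only if the derived unit of
$(\Si,\row)$ is a stable equivalence at every $\Omega$-spectrum $X$. This unit
is $X\to\row B$, where $\Si X\to B$ is a bistable fibrant replacement. It is a
map of $\Omega$-spectra, so it is a stable equivalence if and only if
$UX\to\row UB$ is one. As $\row:\cc B^{\cc N}\to Sp_K(S)$ is a Quillen
equivalence, this means that $\Si UX\to UB$ is a bistable equivalence. By
Lemma~\ref{dict}, the latter says that $D_X$ is semistable.
\end{proof}

\begin{thm}\label{detect}
For a system $\cc G$ acting on $K$ the following are equivalent:
\begin{itemize}
\item[$(1)$] $V$ is stably contractible;
\item[$(2)$] every diagram is semistable;
\item[$(3)$] a map $f$ of $\cc G$-spectra is a stable equivalence if and only if
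$Uf$ is one.
\end{itemize}
Under these conditions comparison holds for $\cc G$.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Both $\tel$ and $h$ preserve colimits, so it suffices to
treat $D=\cc Q(m,-)_+\wedge E$. In this case $\nu_D$ is the projection
$(V_m)_+\wedge E\to E$, where $V_m=G_\infty/(1_m\oplus G_\infty)$. We have
$V_0=pt$. Let $G_\infty$ act on itself from the right through
$g\mapsto1_m\oplus g$. Then $V_{m+1}\to V_m$ is the map
$G_\infty\times_{G_\infty}V\to G_\infty\times_{G_\infty}pt$. The action is free,
so these quotients are homotopy quotients. Hence (1) implies that
$\Si(V_{m+1})_+\to\Si(V_m)_+$ is an equivalence, and (2) follows by induction.

$(2)\Rightarrow(3)$. Comparison holds by Proposition~\ref{reduction}. By
Proposition~\ref{formal} and Lemma~\ref{dict}, $f$ is a stable equivalence if
and only if $h(D_f)$ is an equivalence. Likewise $Uf$ is a stable equivalence if
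and only if $\tel(D_f)$ is an equivalence. By (2) these conditions agree.

$(3)\Rightarrow(1)$. The formula $[g,y]\mapsto[g]\wedge gy$ gives isomorphisms
   $$(F_1K)_n=(G_n)_+\wedge_{G_{n-1}}K^n\cong\cc Q(1,n)_+\wedge K^n.$$
Under them, the stable equivalence $\lambda_0:F_1K\to F_0S^0$ becomes the
projection. Therefore $\tel(D_{\lambda_0})$ is $\Si V_+\to\Si S^0$, and it is an
equivalence by (3).
\end{proof}

\section{Semistable diagrams}

In this section and the next, $S$ is Noetherian of finite dimension.

Let $SH(S)_{\geq0}$ be generated under colimits and extensions by the spectra
$\Si X_+\wedge\bb G_m^{\wedge q}$ with $X\in Sm/S$ and $q\in\bb Z$. It is the
non-negative part of the {\it homotopy $t$-structure}. We denote the heart by
$\cc H$ and the homology functors by $H_i:SH(S)\to\cc H$. Suspension spectra lie
in $SH(S)_{\geq0}$, and $\Si K$ lies in $SH(S)_{\geq1}$. Moreover
$SH(S)_{\geq a}\wedge SH(S)_{\geq b}\subset SH(S)_{\geq a+b}$. The generators
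are compact, so truncations commute with filtered colimits and filtered colimits
are exact in $\cc H$. By~\cite[3.8]{SS} this $t$-structure is non-degenerate:
   \begin{equation}\label{nondeg}
    \bigcap_iSH(S)_{\geq i}=0=\bigcap_iSH(S)_{\leq i}.
   \end{equation}

We shall also use the {\it very effective $t$-structure\/} on $SH(S)$. Its
non-negative part is generated by the $\Si X_+$ alone, and so is contained in
$SH(S)_{\geq0}$. We write $\tau^e$ for its truncations. A spectrum $E$ is
negative for this $t$-structure if and only if $\Omega^\infty E\simeq*$.

For a sheaf of sets $A$ and $N\in\cc H$ put $A\otimes N=H_0(A_+\wedge N)$. If
$N'\in\cc H$, the spaces $\Map(X_+\wedge N,N')$, $X\in Sm/S$, are discrete. They
form a Nisnevich sheaf $\uhom(N,N')$, and
   $$\Hom(A\otimes N,N')=\Hom(A,\uhom(N,N')).$$
Thus $\cc H$ is enriched and tensored over sheaves of sets, and $\otimes$
preserves colimits in each variable. An action of a sheaf of groups $G$ on $N$
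can be described either as a map $G\otimes N\to N$ or as a homomorphism
$G\to\underline{\Aut}(N)$. An action $G_+\wedge E\to E$ in the homotopy category
of $SH(S)$ lifts uniquely to each $\tau_{\geq i}E$. It therefore induces an
action on $H_iE$, naturally in $E$.

\begin{lem}\label{heart}
Each of the two $t$-structures induces a $t$-structure on $\cc E$ for which the
evaluation functors are $t$-exact. For the homotopy $t$-structure, the heart
$\cc E^\heartsuit$ is the category of enriched functors $\cc Q\to\cc H$, the
functor $\tel$ is $t$-exact, and $h$ is right $t$-exact.
\end{lem}

\begin{proof}
The free diagrams on non-negative spectra generate the non-negative part of a
$t$-structure~\cite[1.4.4.11]{Lur}. They are objectwise non-negative, and by
adjunction the negative diagrams are the objectwise negative ones. So the
evaluations are $t$-exact.

It follows that $\cc E^\heartsuit\to\prod_n\cc H$ is exact and conservative. Its
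left adjoint is $H_0$ of the free diagram functor. By Beck's theorem,
$\cc E^\heartsuit$ is the category of algebras over the monad
$(N_m)_m\mapsto(\bigoplus_m\cc Q(m,n)\otimes N_m)_n$. These algebras are the
enriched functors. Finally, $\tel$ is a filtered colimit of evaluations, and $h$
is left adjoint to the $t$-exact functor $c$.
\end{proof}

It is convenient to split the condition on $\Omega_sW$ into two parts.

\begin{lem}\label{two}
The space $\Omega_sW$ is stably contractible if and only if both of the
following hold:
\begin{itemize}
\item[(W1)] $W$ is stably contractible;
\item[(W2)] $\Si\Pi\in SH(S)_{\geq1}$, where $\Pi$ is pointed at its unit.
\end{itemize}
\end{lem}

\begin{proof}
We first check on stalks that $\pi_1W\cong\Pi$. The standard morphisms form a
contractible subcategory of $\cc Q_{\geq1}$ containing all objects. So
homomorphisms from $\pi_1W$ to a group $A$ correspond to functors
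$\cc Q_{\geq1}\to A$ sending the standard morphisms to $1$. These are the
functors $[g]\mapsto\rho(g)$, where $\rho:G_\infty\to A$ is a homomorphism which
is trivial on $1_1\oplus G_\infty$. This proves the claim.

Put $I=\Si\Omega_sW$. For $N\in\cc H$ the sheaf $\Omega^\infty N$ is discrete,
so $\Omega_sW\to\pi_0\Omega_sW=\Pi$ induces $H_0I\cong H_0\Si\Pi$. Hence (W2)
says that $I\in SH(S)_{\geq1}$. The bar filtration of $W\simeq B\Omega_sW$ gives
a filtration of $\Si W$ with quotients $S^p\wedge I^{\wedge p}$, $p\geq1$. Thus
$I=0$ implies (W1) and (W2).

Conversely, assume (W1) and (W2), and suppose $I\in SH(S)_{\geq j}$ with
$j\geq1$. By the filtration, the cofibre of $S^1\wedge I\to\Si W$ lies in
$SH(S)_{\geq2j+2}$. By (W1) this cofibre is $S^2\wedge I$, so
$I\in SH(S)_{\geq2j}$. Iterating and using \eqref{nondeg}, we get $I=0$.
\end{proof}

Put $\Lambda=S^1\wedge\Si W$. For a diagram $D$, let $D^{\geq r}$ be the
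subdiagram which agrees with $D$ in degrees at least $r$ and is trivial in lower
degrees.

\begin{lem}\label{conc}
Let $D$ be a diagram with $D(n)\simeq0$ for $n\ne k$. Then $hD$ is the
realization of a simplicial spectrum with terms
$\Lambda\wedge(G_k^{\times p})_+\wedge D(k)$, $p\geq0$. If $k=0$, then
$hD\simeq\Lambda\wedge D(0)$.
\end{lem}

\begin{proof}
Let $A\subset\cc Q(k,-)$ be the subfunctor of values in degrees greater than
$k$. There is a functor from $\cc Q_{\geq1}$ to the category of elements of $A$,
which sends $a$ to the standard morphism $k\to k+a$ and $[g]$ to
$[1_k\oplus g]$. On stalks it is essentially surjective, because $G_{k+a}$ acts
transitively on $\cc Q(k,k+a)$. A morphism $[g]:k+a\to k+b$ commutes with the
standard morphisms from $k$ exactly when $g\in1_k\oplus G_b$. Since
$1_k\oplus-$ is injective, such morphisms form $G_b/G_{b-a}=\cc Q(a,b)$. So the
functor is a stalkwise equivalence, and $h(A_+\wedge E)\simeq W_+\wedge E$.

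Let $C_k=\cc Q(k,-)_+/A_+$. It has the value $(G_k)_+$ in degree $k$ and is
trivial elsewhere. By the above, $h(C_k\wedge E)$ is the cofibre of
$W_+\wedge E\to E$, that is, $\Lambda\wedge E$. This settles the case $k=0$.

In general we may replace $D$ by $D^{\geq k}/D^{\geq k+1}$. Then $D$ is just a
spectrum $D(k)$ with an action of $G_k$. Its bar resolution has terms
$C_k\wedge(G_k^{\times p})_+\wedge D(k)$, and we apply $h$ to it.
\end{proof}

The actions of the groups $G_k$ on $H_i(\tel D)=\colim_nH_iD(n)$ are compatible
and define an action of $G_\infty$.

\begin{prop}\label{trivial}
Assume {\rm(W1)}. If $G_\infty$ acts trivially on $H_i(\tel D)$ for every $i$,
then $D$ is semistable.
\end{prop}

\begin{proof}
{\it Step 1. If $P\in\cc E^\heartsuit$ and $\tel P=0$, then $hP=0$.} For
$r\geq0$ put $P_r(m)=\kr(P(m)\to P(r))$ if $m\leq r$, and $P_r(m)=0$ if $m>r$.
We check that $P_r$ is an enriched subfunctor of $P$. Let $m\leq r$ and
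$m\leq n$, and put $s=\max(n,r)$. By equivariance of $P(n)\to P(s)$, the
composite
   $$G_n\otimes P_r(m)\to\cc Q(m,n)\otimes P_r(m)\to P(n)\to P(s)$$
factors through $G_n\otimes P_r(m)\to G_n\otimes P(s)$, which is zero. The first
arrow is an epimorphism, so the second arrow lands in $P_r(n)$, as required.

Since $\tel P=0$, we have $P=\colim_rP_r$. Each $P_r$ is a finite extension of
diagrams concentrated in one degree. As $\Lambda=0$, Lemma~\ref{conc} gives
$hP_r=0$. Hence $hP=0$.

{\it Step 2. Each $P=H_iD\in\cc E^\heartsuit$ is semistable.} Put
$N=\tel P=H_i(\tel D)$. The canonical maps $P(n)\to N$ are $G_n$-equivariant,
and $G_n$ acts trivially on $N$. Since $G_n\to\cc Q(m,n)$ is an epimorphism,
they define a morphism $P\to cN$ in $\cc E^\heartsuit$. Its kernel and cokernel
are killed by $\tel$, and hence by $h$. So both $\tel$ and $h$ invert $P\to cN$.
As $cN$ is semistable, so is $P$.

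{\it Step 3.} Let $R(D)$ be the cofibre of $\nu_D$. The functor $R$ preserves
colimits and is right $t$-exact. By Step~2,
$R(\tau_{\geq a}D)\simeq R(\tau_{\geq b}D)\in SH(S)_{\geq b}$ for all $b\geq a$.
The first equality in \eqref{nondeg} gives $R(\tau_{\geq a}D)=0$. The second
gives $D\simeq\colim_{a\to-\infty}\tau_{\geq a}D$. Therefore $R(D)=0$.
\end{proof}

\section{The comparison theorem for systems of groups}

We can now state the main result.

\begin{thm}[Comparison]\label{main}
Let $S$ be Noetherian of finite dimension, and let $\cc G$ be a system of groups
acting on $K=T^d$, $d\geq1$. The adjunction
   $$L:Sp_K(S)\rightleftarrows Sp_K^{\cc G}(S):U$$
is a Quillen equivalence for the stable model structures if and only if
$\Omega_sW$ is stably contractible. In particular, whether it is a Quillen
equivalence depends neither on $d$ nor on the action.
\end{thm}

The proof is given at the end of the section, after three propositions. The
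first one will give sufficiency of the condition.

\begin{prop}\label{suff}
Assume {\rm(W2)}, and let $X\in Sp_K^{\cc G}(S)$ be an $\Omega$-spectrum. Then
$G_\infty$ acts trivially on $N=H_i(\tel D_X)$ for every $i$.
\end{prop}

\begin{proof}
For $k\geq m$ let $N_{m,k}\subset N$ be the image of $G_k\otimes H_iD_X(m)$.
Then $N_m=\bigcup_kN_{m,k}$ is a $G_\infty$-subobject of $N$, and
$N=\bigcup_mN_m$.

We claim that $G'=1_m\oplus G_{k-m}$ acts trivially on $N_{m,k}$. Let $G_k$ act
on $X_{k+m}$ through $g\mapsto g\oplus1_m$, and on
   $$Y=\uhom(K^k,X_{k+m})$$
by conjugation. The composite
   $$X_m\wedge K^m\wedge K^{k-m}\xrightarrow{\id\wedge\mathrm{twist}}
     X_m\wedge K^{k-m}\wedge K^m\xrightarrow{\ \sigma\ }X_{k+m}$$
is $G'$-equivariant if $G'$ acts trivially on $X_m$. Indeed, $1_m\oplus a$ acts
on the source through the action of $a$ on $K^{k-m}$, and on the target as
$1_m\oplus a\oplus1_m$. The adjoint map $X_m\to Y$ is a motivic equivalence,
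because $X$ is an $\Omega$-spectrum. Hence $G'$ acts trivially on $H_iE$, where
$E=K^{-m}\wedge\Si Y$.

Let $B$ be a columnwise fibrant replacement of $\Si X$, so that
$D_X(n)=\Omega_K^nB_{\bullet,n}$. The evaluation map
$\mathrm{ev}:Y\wedge K^k\to X_{k+m}$ gives a $G_k$-equivariant map
$\Si Y\to\Omega_K^kB_{\bullet,k+m}$. Applying the derived functor of
$\Omega_K^m$, we get a $G_k$-equivariant map
   $$e:E\to\uhom(K^k\wedge K^m,B_{\bullet,k+m})=D_X(k+m).$$
Now forget the actions and apply the equivalence $-\wedge K^{k+m}$. Up to
isomorphisms of their sources, $e$ becomes $\Si\mathrm{ev}$, and the standard
map $D_X(m)\to D_X(k+m)$ becomes $\Si\sigma$, where
$\sigma:X_m\wedge K^k\to X_{k+m}$. Since $\sigma$ factors through $\mathrm{ev}$,
the standard map factors through $e$.

So the image of $H_iE\to N$ is a $G_k$-subobject containing the image of
$H_iD_X(m)$. It therefore contains $N_{m,k}$. It is also a quotient of $H_iE$,
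on which $G'$ acts trivially. This proves the claim. Letting $k$ grow, we see
that $1_m\oplus G_\infty$ acts trivially on $N_m$.

By (W2), the unit of $\Pi$ induces an isomorphism $N'\cong\Pi\otimes N'$ for
every $N'\in\cc H$. Hence every action of $\Pi$ on an object of $\cc H$ is
trivial. Suppose that $1_j\oplus G_\infty$ acts trivially on $N_m$ for some
$j\geq1$. Then the action of $G_\infty$ on $N_m$ through
$g\mapsto1_{j-1}\oplus g$ factors through $\Pi$, so $1_{j-1}\oplus G_\infty$
acts trivially as well. By descending induction $G_\infty$ acts trivially on
each $N_m$, and hence on $N$.
\end{proof}

The next two propositions give necessity.

\begin{prop}\label{nec1}
If comparison holds for $\cc G$, then {\rm(W1)} holds.
\end{prop}

\begin{proof}
For $\cc G$-spectra $X$ and $Y$ put $X\barwedge Y=(X\times Y)/(X\vee Y)$. This
is a $\cc G$-spectrum with spaces $X_n\wedge Y_n$, whose structure maps use the
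diagonal of $K$. The construction is symmetric, and it commutes with smashing
either variable with a space.

The stable homotopy category of $\cc G$-spectra is additive by assumption. If
$X$ and $Y$ are $\Omega$-spectra, then $X\vee Y\to X\times Y$ represents the
canonical map from their coproduct to their product, so it is a stable
equivalence. By (M2) its homotopy cofibre is $X\barwedge Y$. Thus $X\barwedge Y$
is stably trivial for all $\Omega$-spectra $X$ and $Y$.

Let $\cc S=F_0S^0=(K^n)_n$. We claim that if $Y$ is a $\cc G$-spectrum such that
$X\barwedge Y$ is stably trivial for all $\Omega$-spectra $X$, then
$\cc S\barwedge Y$ is stably trivial. Let $\Si\cc S\to B$ be a columnwise
fibrant replacement. By the proof of Lemma~\ref{rowcol}, $B$ is bistably
fibrant, so its rows are $\Omega$-spectra. Consider the bispectrum
$B\barwedge Y$ with rows $B_{j,\bullet}\barwedge Y$ and columns
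$B_{\bullet,n}\wedge Y_n$. Its rows are stably trivial, so it is bistably
trivial. The map $\Si(\cc S\barwedge Y)\to B\barwedge Y$ is a columnwise stable
equivalence, because $-\wedge Y_n$ preserves stable equivalences. The claim now
follows from Proposition~\ref{formal}(3).

Apply the claim first to all $\Omega$-spectra $Y$. By symmetry we may then apply
it to $Y=\cc S$. We find that $\cc S\barwedge\cc S$ is stably trivial. Hence the
diagram $Z=D_{\cc S\barwedge\cc S}$ satisfies
   $$hZ=0,\qquad Z(n)\simeq K^{-n}\wedge\Si K^{2n}\in SH(S)_{\geq n}.$$
By Lemma~\ref{conc} we have $h(Z/Z^{\geq1})\simeq\Lambda$, and so
$\Lambda\simeq S^1\wedge h(Z^{\geq1})$.

Suppose $\Lambda\in SH(S)_{\geq j}$ with $j\geq0$; this is true for $j=0$. By
Lemma~\ref{conc}, $h(Z^{\geq r}/Z^{\geq r+1})$ lies in $SH(S)_{\geq j+r}$. Since
$h$ is right $t$-exact, $h(Z^{\geq j+1})$ lies in $SH(S)_{\geq j+1}$. It follows
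that $h(Z^{\geq1})\in SH(S)_{\geq j+1}$, and so $\Lambda\in SH(S)_{\geq j+2}$.
By induction and \eqref{nondeg}, $\Lambda=0$.
\end{proof}

\begin{prop}\label{nec2}
If comparison holds for $\cc G$, then {\rm(W2)} holds.
\end{prop}

\begin{proof}
Define a functor $A$ on $\cc Q$ by $A(0)=\emptyset$ and $A(n)=\Pi$ for $n\geq1$,
where $[g]$ acts by left multiplication with the image of $g$ in $\Pi$. Using
the very effective $t$-structure, put
   $$N=\tau^e_{\leq0}\Si\Pi_+,\qquad D=(\tau^e_{\leq0}\Si A_+)[-1]\in\cc E.$$
Then $D(0)=0$ and $D(n)\simeq N[-1]$ for $n\geq1$, and the standard maps in
positive degrees are equivalences. Note that $\Omega^\infty(N[-1])\simeq*$.

Let $B$ be a columnwise fibrant bispectrum corresponding to $D$. The map
$B_{\bullet,n}\to\Omega_KB_{\bullet,n+1}$ is an equivalence for $n\geq1$. For
$n=0$ it represents $0\to N[-1]$, which is an equivalence on zeroth spaces.
Therefore $X=\row B$ is an $\Omega$-spectrum.

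We claim that the counit $\Si X\to B$ induces an equivalence
$\tel D_X\to\tel D$. Let $UB\to B'$ be a bistable fibrant replacement in
$\cc B^{\cc N}$. By Lemma~\ref{dict}, it corresponds to the map from the
sequence $(D(n))_n$ to the constant sequence $N[-1]$. So it is an equivalence on
the columns $n\geq1$, and on the zeroth column it represents $0\to N[-1]$. Hence
$UX\to\row B'$ is a pointwise equivalence. Since
$\row:\cc B^{\cc N}\to Sp_K(S)$ is a Quillen equivalence, $\Si UX\to B'$ is a
bistable equivalence. Then so is $\Si UX\to UB$, and the claim follows from
Lemma~\ref{dict}.

By Proposition~\ref{reduction}, $D_X$ is semistable. So both maps in
$D\leftarrow D_X\to chD_X$ are inverted by $\tel$. It follows that each $G_k$
acts trivially, in the homotopy category, on $\tel D$ and hence on $N$.

The truncation $q:\Si\Pi_+\to N$ is $G_k$-equivariant, being the telescope of a
map in $\cc E$. It corresponds to a map of sheaves of sets
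$\Pi\to\Omega^\infty N$, whose composite with each $G_k\to\Pi$ is therefore
constant. As $G_\infty\to\Pi$ is an epimorphism, $q$ factors through
$\Si\Pi_+\to\Si S^0$. The fibre of the latter map is the direct summand
$\Si\Pi$, and $q$ vanishes on it. Thus $\tau^e_{\leq0}\Si\Pi=0$, which implies
$\Si\Pi\in SH(S)_{\geq1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{two} we must show that comparison holds if and only if (W1) and
(W2) hold. These conditions are necessary by Propositions~\ref{nec1}
and~\ref{nec2}. If they hold, then $D_X$ is semistable for every
$\Omega$-spectrum $X$ by Propositions~\ref{suff} and~\ref{trivial}. Comparison
then follows from Proposition~\ref{reduction}.
\end{proof}

\section{Applications to group schemes}\label{appl}

Except in Proposition~\ref{stiefel}, we assume that $S$ is non-empty, Noetherian
and of finite dimension. We begin with a weak form of braiding which makes $W$
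contractible. It is modelled on the pre-braiding of bracket categories
in~\cite{RWW}.

\begin{prop}\label{braid}
Suppose that there are an integer $r\geq1$ and elements $\beta_n\in G_{n+r}(S)$,
$n\geq1$, such that
   $$\beta_n(g\oplus1_r)=(1_r\oplus g)\beta_n\quad\text{for all }g\in G_n,\qquad
     (\beta_n\oplus1_1)^{-1}\beta_{n+1}\in1_n\oplus G_{r+1}.$$
Then $W$ is simplicially contractible, and comparison holds for every action of
$\cc G$.
\end{prop}

\begin{proof}
Define $s:\cc Q\to\cc Q_{\geq1}$ by $n\mapsto r+n$ and
$[g]\mapsto[1_r\oplus g]$. The morphisms $[\beta_n]:n\to s(n)$ are natural for
automorphisms by the first condition, and for standard morphisms by the second.
So they form a natural transformation from the identity of $\cc Q_{\geq1}$ to
the restriction of $s$. Hence the identity of $W$ is homotopic to a map which
factors through the nerve of $\cc Q$. This nerve is contractible, since $0$ is
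initial. Now apply Theorem~\ref{main}.
\end{proof}

\begin{cor}
Comparison holds for every system of subgroups $G_n\subset GL_{dn}$ which is
closed under block sum and contains the even permutations of the blocks. In
particular it holds for $T$-spectra with actions of the groups $SL_n$, $n\geq0$,
or of the alternating groups. It also holds for the braid groups, acting on
$T^n$ through the symmetric groups.
\end{cor}

\begin{proof}
In the first case take $r=2$, and let $\beta_n$ be the even permutation which
moves the first $n$ blocks past the last two. Then
$(\beta_n\oplus1_1)^{-1}\beta_{n+1}$ is an even permutation fixing the first $n$
blocks. For the braid groups take $r=1$ and $\beta_n=b_1b_2\cdots b_n$, where
the $b_i$ are the Artin generators.
\end{proof}

Next we give systems for which comparison fails. By Proposition~\ref{formal},
suspension by $K$ is not even invertible on the corresponding stable homotopy
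categories.

\begin{prop}\label{powers}
Let $A$ be a sheaf of groups and $G_n=A^n$, with any action on $K$. Comparison
holds if and only if $A$ is stably contractible. In particular it fails for the
diagonal tori $\bb G_m^n\subset GL_n$. It also fails for the groups of upper
triangular matrices in $GL_n$.
\end{prop}

\begin{proof}
For $G_n=A^n$, the first coordinate defines a functor $p:\cc Q_{\geq1}\to A$.
Let $i:A\to\cc Q_{\geq1}$ be the inclusion of the automorphisms of $1$. Then
$pi=\id$, and the standard morphisms $1\to n$ form a natural transformation
$ip\to\id$. So $W\simeq BA$ and $\Omega_sW\simeq A$, and Theorem~\ref{main}
applies. The spectrum $\Si\bb G_m$ is invertible, hence non-zero.

For upper triangular matrices, $[g]\mapsto g_{11}$ defines a functor
$p:\cc Q_{\geq1}\to\bb G_m$ with $pi=\id$. So $\bb G_m$ is a retract of
$\Omega_sW$, which is therefore not stably contractible.
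\end{proof}

\begin{ex}
Conditions (W1) and (W2) are independent. For $G_n=A^n$ we have $W\simeq BA$ and
$\Pi=A$. If $A$ is a non-trivial acyclic discrete group, then (W1) holds and
$\Si A\ne0$, so (W2) fails. If $A=SL_2\simeq S^1\wedge\bb G_m^{\wedge2}$, then
(W2) holds and $\Si A\ne0$, so (W1) fails. Thus comparison fails for the
subgroups $(SL_2)^n\subset Sp_{2n}$, although they are $\bb A^1$-connected.
\end{ex}

For $\bb A^1$-connected groups, the contractibility of the infinite Stiefel
variety, which underlies the proof in~\cite{Gar}, is also necessary.

\begin{cor}
If all the $G_n$ are $\bb A^1$-connected, then comparison holds for $\cc G$ if
and only if $V$ is stably contractible.
\end{cor}

\begin{proof}
We have $\Si G_\infty\in SH(S)_{\geq1}$, so every action of $G_\infty$ on an
object of $\cc H$ is trivial. If comparison holds, then every diagram is
semistable by Propositions~\ref{nec1} and~\ref{trivial}. Both implications now
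follow from Theorem~\ref{detect}.
\end{proof}

Finally, we extend~\cite[6.7]{Gar} from fields to general bases and all
characteristics.

\begin{prop}\label{stiefel}
Let $S$ be quasi-compact and quasi-separated. Let $G_n$ be $GL_n$ or $SL_n$
acting on $T^n$, or one of $SL_{2n}$, $Sp_{2n}$, $O_{2n}$, $SO_{2n}$ acting on
$T^{2n}$. Then $V$ is stably contractible. Hence comparison holds, and a map of
$\cc G$-spectra is a stable equivalence if and only if its underlying map of
ordinary spectra is one.
\end{prop}

\begin{proof}
The group $SL_3(\bb Z)$ is generated by elementary matrices. So for $n\geq1$
there is a matrix $\gamma(t)\in SL_{n+2}(\bb Z[t])$, acting only on the
coordinates $1,n+1,n+2$, such that $\gamma(0)=1$ and $\gamma(1)$ is the cyclic
permutation $1\mapsto n+1\mapsto n+2\mapsto1$. We regard it as a section of
$G_{n+2}$ over $\bb A^1$, using the hyperbolic embedding in the last four cases.
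It commutes with $1_1\oplus G_{n-1}\oplus1_2$. Hence
   $$\bb A^1\times\cc Q(1,n)\to\cc Q(1,n+2),\qquad
     (t,[g])\mapsto[(g\oplus1_2)\gamma(t)],$$
is well defined. At $t=0$ it is the transition map of the colimit defining $V$.
At $t=1$ it is constant with value $[\gamma(1)]$, because
$\gamma(1)^{-1}(g\oplus1_2)\gamma(1)$ lies in $1_1\oplus G_{n+1}$. So the maps
$\Si\cc Q(1,n)\to\Si\cc Q(1,n+2)$ are zero, and $\Si V=0$. The remaining
assertions follow from Theorem~\ref{detect}.
\end{proof}

\end{document}
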